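\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{The undecidability of first order definability over homogeneous Ramsey structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathbf{M}$ be a finitely bounded homogeneous ordered Ramsey structure,
and let $R_{0},\ldots ,R_{s}$ be relations given by quantifier free formulas
over $\mathbf{M}$. Bodirsky, Pinsker and Tsankov found algorithms deciding
whether $R_{0}$ has a primitive positive, an existential positive or an
existential definition from $R_{1},\ldots ,R_{s}$, and asked about first order
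definitions. We prove that first order definability, and already
$\exists\forall$-definability, is undecidable when $\mathbf{M}$ is part of the
input. It is also undecidable for one fixed $\mathbf{M}$ if the formulas may
contain constants. As applications we show that quantifier elimination, model
completeness and transitivity of reducts are undecidable, and that Thomas'
conjecture on reducts has no effective solution. In the last section we prove
that isomorphism, bi-interpretability and isomorphism of automorphism groups
are undecidable for the structures definable without constants over one fixed
$\mathbf{M}$.
\end{abstract}

\section*{Introduction}

Let $\mathbf{G}=(G,R_{1},\ldots ,R_{s})$ be a relational structure and let
$R_{0}$ be a further relation on $G$. Consider the problem of finding a formula
$\varphi$ in the language of $\mathbf{G}$ such that
\begin{equation*}
R_{0}=\{\vec{a}:\mathbf{G}\vDash \varphi (\vec{a})\},
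\end{equation*}
where $\varphi$ is required to be

\begin{itemize}
\item primitive positive,

\item existential positive,

\item existential, or

\item merely first order.
\end{itemize}

Campercholi and Vaggione \cite{ca-va} give semantical conditions for
definability in the first three formats, among others, over an arbitrary class
of structures. For a single finite or countable $\omega$-categorical structure
such conditions take a simple form. In the order of the list, $R_{0}$ has to be
preserved by the homomorphisms $\mathbf{G}^{k}\rightarrow \mathbf{G}$, by the
endomorphisms, by the self-embeddings, or by the automorphisms of $\mathbf{G}$
(see \cite{bo-pi-ts}). If $\mathbf{G}$ is finite, each condition can be checked
by inspection. It is natural to ask which of them can still be checked when
$\mathbf{G}$ is infinite.

The main positive result is due to Bodirsky, Pinsker and Tsankov
\cite{bo-pi-ts}. Suppose $R_{0},\ldots ,R_{s}$ are given by open formulas over
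a finitely bounded homogeneous ordered Ramsey structure $\mathbf{M}$, which we
call a \emph{Ramsey base}. Examples are the rational order and the ordered
random graph. Then definability in each of the first three formats is
decidable. The algorithms use $\mathbf{M}$ only through its finite description,
and naming finitely many elements of a Ramsey base produces another one, up to
a change of language. So they also work when $\mathbf{M}$ is part of the input
and when constants are allowed. The method does not handle surjectivity, and
the fourth format is left as an open problem in \cite{bo-pi-ts}.

We prove that there is no such algorithm for the fourth format. First order
definability is undecidable in each of the following settings:

\begin{itemize}
\item $\mathbf{M}$ is part of the input and there are no constants (Theorem
\ref{main}),

\item $\mathbf{M}$ is one fixed Ramsey base and constants are allowed (Theorem
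\ref{main}),

\item $\mathbf{M}$ is one fixed Ramsey base, there are no constants, and the
universe of $\mathbf{G}$ is a definable set of tuples (Theorem \ref{iso}).
\end{itemize}

One alternation of quantifiers is enough for this, so the decidability theorem
of \cite{bo-pi-ts} cannot be moved to the next level of the prenex hierarchy.
In its literal wording, the question in \cite{bo-pi-ts} fixes $\mathbf{M}$ and
admits neither constants nor tuples. We do not settle that case, in which a
different algorithm may be chosen for each $\mathbf{M}$. We return to it at the
end of the paper.

The earlier negative results that we know of lie outside this setting.
Definability can be undecidable if finite boundedness is dropped
\cite{bo-pi-ts}, and a decidable $\omega$-categorical theory need not have a
computable number of $n$-types \cite{sc}. Rydval \cite{ry} proved that it is
undecidable whether a class given by a sentence of the logic SNP comes from a
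reduct of a finitely bounded homogeneous structure. Our difficulty is that the
input must be a Ramsey base whether or not the encoded machine halts. We deal
with it by allowing computations to contain errors, and requiring each error to
reveal a certificate that the computation is incomplete.

Section 2 describes these certificates (Lemma \ref{local}) and encodes
machines, using the familiar device of writing a computation on the pairs of
elements of a path (cf.\ \cite{bu}). In Section 3 we construct a Ramsey base
and a reduct in which one predicate is hidden. In Section 4 we show that the
predicate has no existential definition, and no definition at all if the
machine runs forever. Section 5 contains the converse and the undecidability
theorem, with applications to quantifier elimination and to the conjecture of
Thomas \cite{th} (Corollaries \ref{qe} and \ref{thomas}). Section 6 treats
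isomorphism and interpretability.

\section{Notation}

Languages are finite and consist of relation symbols and, where indicated,
constants. Relational structures may be empty. For $X\subseteq A$ we write
$\mathbf{A}|X$ for the substructure induced on $X$, and $\mathbf{A}\leq
\mathbf{B}$ means that $\mathbf{A}$ is a substructure of $\mathbf{B}$. As in
\cite{ca-va}, $\mathrm{Op}(\mathcal{L})$ is the set of open (quantifier free)
$\mathcal{L}$-formulas. By $[\exists \mathrm{Op}(\mathcal{L})]$ and $[\exists
\forall \mathrm{Op}(\mathcal{L})]$ we denote the sets of formulas $\exists
\vec{y}\,\varphi$ and $\exists \vec{y}\,\forall \vec{z}\,\varphi$ with
$\varphi$ open. A \emph{reduct} of $\mathbf{M}$ is a structure with universe
$M$ whose relations are definable in $\mathbf{M}$.

The \emph{age} of $\mathbf{M}$ is the class of finite structures that embed in
it. A countable structure is \emph{homogeneous} if every isomorphism between
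finite substructures extends to an automorphism. It is \emph{finitely bounded}
if its age is the class of finite models of a universal sentence. It is
\emph{Ramsey} if for all $\mathbf{A},\mathbf{B}$ in its age there is
$\mathbf{C}$ in its age such that every $2$-coloring of the copies of
$\mathbf{A}$ in $\mathbf{C}$ is constant inside some copy of $\mathbf{B}$. A
\emph{Ramsey base} is a countably infinite relational structure with these
three properties, one of whose relations is a linear order. An algorithm
receives a Ramsey base as the universal sentence describing its age, and a
tuple of constants as its open type.

We use the basic facts on Fra\"{\i}ss\'{e} limits found in \cite[Ch. 7]{ho}. A
homogeneous structure $\mathbf{M}$ has quantifier elimination. It also has the
\emph{extension property}: if $\mathbf{M}|X\leq \mathbf{B}$ and $\mathbf{B}$ is
in the age of $\mathbf{M}$, then $\mathbf{B}$ embeds in $\mathbf{M}$ by a map
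fixing $X$ pointwise. For a Ramsey base this makes quantifier elimination
effective. Indeed, for $\varphi$ open, $\exists y\,\varphi (\vec{a},y)$ holds
iff it holds in some member of the age which extends the substructure on
$\vec{a}$ by at most one element.

A structure is \emph{irreducible} if any two distinct elements occur together
in a tuple of one of its relations. The Ramsey property enters our proofs only
through the following result.

\begin{theorem}[Ne\v{s}et\v{r}il and R\"{o}dl \cite{ne-ro}; see also \cite{hu-ne}]
\label{nr}Let $\mathcal{F}$ be a set of finite irreducible structures in a
relational language, and let $\mathcal{K}$ be the class of finite structures in
which no member of $\mathcal{F}$ embeds. The class of all expansions of members
of $\mathcal{K}$ by a linear order has the Ramsey property.
\end{theorem}

This ordered class also has amalgamation, since we can take the union of two
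structures over their common part and merge the orders. Hence, if $\mathcal{F}$
is finite and $\mathcal{K}$ has a nonempty member, its Fra\"{\i}ss\'{e} limit
is a Ramsey base. The amalgams identify no elements, so in the limit the
pointwise stabilizer of a finite set $X$ has only infinite orbits outside $X$.

\section{Cuts and defects}

Let $\mathcal{L}_{0}$ be a relational language containing unary symbols $S,T$
and a binary symbol $E$. A \emph{cut} of an $\mathcal{L}_{0}$-structure
$\mathbf{C}$ is a set $W\subseteq C$ such that
\begin{equation*}
S^{\mathbf{C}}\subseteq W,\qquad T^{\mathbf{C}}\cap W=\emptyset ,\qquad
z\in W\text{ and }E(z,z^{\prime })\text{ imply }z^{\prime }\in W.
\end{equation*}
A cut restricts to a cut of each substructure. By considering the elements
reachable from $S$, we see that $\mathbf{C}$ has no cut iff it has a
\emph{path}, that is, elements $p_{1},\ldots ,p_{l}$ with $l\geq 1$,
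$S(p_{1})$, $T(p_{l})$ and $E(p_{i},p_{i+1})$ for all $i<l$. A finite structure
is \emph{critical} if it has no cut and all its proper substructures have cuts.

Fix $\psi (x_{1},\ldots ,x_{k})\in \mathrm{Op}(\mathcal{L}_{0})$ with $k\geq
1$, and put
\begin{equation*}
m=2k+1.
\end{equation*}
A \emph{defect} of $\mathbf{C}$ is a tuple $\vec{u}$ with $\mathbf{C}\vDash
\lnot \psi (\vec{u})$. Let $\mathcal{L}_{1}=\mathcal{L}_{0}\cup \{D\}$, where
$D$ is a new $(k+1)$-ary symbol. A set $W$ \emph{explains} an
$\mathcal{L}_{1}$-structure $\mathbf{C}$ if $W$ is a cut of $\mathbf{C}$ and
\begin{equation*}
D^{\mathbf{C}}=\{(\vec{u},z):\vec{u}\text{ is a defect of }\mathbf{C}\text{
and }z\in W\}.
\end{equation*}
We call $\mathbf{C}$ \emph{coherent} if some set explains it. Substructures of
coherent structures are coherent. Since any defect displays the cut, coherence
is very nearly a local property.

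\begin{lemma}
\label{local}Let $\mathbf{C}$ be an $\mathcal{L}_{1}$-structure whose
substructures with at most $m$ elements are all coherent. Then either
$\mathbf{C}$ is coherent, or $\mathbf{C}$ has no defects and no cut.
\end{lemma}

\begin{proof}
Suppose $\mathbf{C}$ has a defect $\vec{u}$, and let $W=\{z:D(\vec{u},z)\}$.
If $X$ contains the entries of $\vec{u}$ and $|X|\leq m$, then the set
explaining $\mathbf{C}|X$ must be $W\cap X$. Letting $X$ consist of $\vec{u}$
and two arbitrary elements, we see that $W$ is a cut. Letting $X$ consist of
$\vec{u}$ and an arbitrary $(k+1)$-tuple $(\vec{v},z)$, we see that
$D(\vec{v},z)$ holds iff $\vec{v}$ is a defect and $z\in W$. So $W$ explains
$\mathbf{C}$.

Suppose now that $\mathbf{C}$ has no defects. Coherence of the substructures
with at most $k+1$ elements gives $D^{\mathbf{C}}=\emptyset$. Hence any cut of
$\mathbf{C}$ explains $\mathbf{C}$.
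\end{proof}

\subsection*{Encoding machines}

A \emph{test} is a pair $(\psi ,\mathbf{I})$, where $\psi$ is as above and
$\mathbf{I}$ is an $\mathcal{L}_{0}$-structure with universe $\{1,\ldots ,n\}$,
$n\geq 0$. We say that the test is

\begin{itemize}
\item \emph{positive} if there are arbitrarily large critical structures
$\mathbf{C}\geq \mathbf{I}$ without defects,

\item \emph{negative} if every finite $\mathbf{C}\geq \mathbf{I}$ without
defects has a cut.
\end{itemize}

\begin{lemma}
\label{machines}Let $\mathcal{T}$ be a deterministic Turing machine.

\begin{enumerate}
\item[(1)] One can compute from $\mathcal{T}$ a formula $\psi$, and from
$\mathcal{T}$ and an input $w$ a structure $\mathbf{I}_{w}$, such that $(\psi
,\mathbf{I}_{w})$ is positive if $\mathcal{T}$ halts on $w$ and negative
otherwise.

\item[(2)] One can compute from $\mathcal{T}$ a formula $\psi ^{\prime }$ such
that $(\psi ^{\prime },\emptyset )$ is positive if $\mathcal{T}$ halts on the
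empty input and negative otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the cells of the tape are numbered $1,2,\ldots$, and that on
halting the machine returns to the first cell, erases it and stays there
forever in a unique final state. For $i,j\geq 1$ let $t(i,j)$ be the content of
cell $j$ at time $i$ in the run on $w$, together with the state if the head is
there. These values lie in a finite alphabet $\Sigma$. There are maps $f,f_{0}$
and a letter $h$, depending only on $\mathcal{T}$, such that
\begin{align*}
t(i+1,1)& =f_{0}(t(i,1),t(i,2)), \\
t(i+1,j)& =f(t(i,j-1),t(i,j),t(i,j+1))\qquad (j\geq 2),
\end{align*}
and such that $t(i,1)=h$ for all large $i$ if the machine halts, and for no $i$
otherwise. Let $n=|w|+2$. Then $t(1,j)$ is the blank $\square$ for all $j\geq
n$.

(1). Let $\mathcal{L}_{0}$ consist of $S,T,E$, a unary symbol $Z$, and binary
symbols $P_{a}$ for $a\in \Sigma$. Let $\psi (x,x^{\prime },y,y^{\prime
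},y^{\prime \prime })$ be the conjunction of the following formulas, for all
$a,b,c\in \Sigma$:

\begin{enumerate}
\item[(i)] $S(x)\wedge S(y)\rightarrow x=y$, and $E(x,y)\wedge E(x,y^{\prime
})\rightarrow y=y^{\prime }$;

\item[(ii)] $\lnot (P_{a}(x,y)\wedge P_{b}(x,y))$, when $a\neq b$;

\item[(iii)] $Z(y)\wedge E(y,y^{\prime })\rightarrow Z(y^{\prime })$, and
$S(x)\wedge Z(y)\rightarrow P_{\square }(x,y)$;

\item[(iv)] $E(x,x^{\prime })\wedge S(y)\wedge E(y,y^{\prime })\wedge
P_{a}(x,y)\wedge P_{b}(x,y^{\prime })\rightarrow P_{f_{0}(a,b)}(x^{\prime },y)$;

\item[(v)] $E(x,x^{\prime })\wedge E(y,y^{\prime })\wedge E(y^{\prime
},y^{\prime \prime })\wedge P_{a}(x,y)\wedge P_{b}(x,y^{\prime })\wedge
P_{c}(x,y^{\prime \prime })\rightarrow P_{f(a,b,c)}(x^{\prime },y^{\prime })$;

\item[(vi)] $T(x)\wedge S(y)\rightarrow P_{h}(x,y)$.
\end{enumerate}

\noindent For $r>n$ let $\mathbf{C}_{r}$ be the structure on $\{1,\ldots ,r\}$
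in which $E$ is the successor relation and
\begin{equation*}
S=\{1\},\quad T=\{r\},\quad Z=\{n,\ldots ,r\},\quad
P_{a}=\{(i,j):t(i,j)=a\}.
\end{equation*}
Put $\mathbf{I}_{w}=\mathbf{C}_{r}|\{1,\ldots ,n\}$. This structure does not
depend on $r$, and it is computed by running the machine for $n$ steps. Each
$\mathbf{C}_{r}$ is critical, because its only path passes through every
element. It satisfies (i)--(v), and it satisfies (vi) when $t(r,1)=h$. So the
test is positive if $\mathcal{T}$ halts on $w$.

Conversely, suppose that $\mathbf{C}\geq \mathbf{I}_{w}$ has no defects and has
a path $p_{1},\ldots ,p_{l}$. By (i) we have $p_{j}=j$ for $j\leq \min (l,n)$.
Together with (iii) this gives
\begin{equation}
P_{t(1,j)}(p_{1},p_{j})\qquad \text{for all }j\leq l.  \tag{$\ast $}
\end{equation}
Induction on $i$, using (iv) and (v), yields $P_{t(i,j)}(p_{i},p_{j})$ whenever
$i+j\leq l+1$. In particular $P_{t(l,1)}(p_{l},p_{1})$. By (vi) and (ii) we get
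$t(l,1)=h$, and so the machine halts. Thus the test is negative if
$\mathcal{T}$ does not halt on $w$.

(2). Take $w$ empty, so that $n=2$. Let $\psi ^{\prime }$ be the conjunction of
$\psi$ with $S(x)\rightarrow P_{t(1,1)}(x,x)$ and $S(x)\wedge E(x,y)\rightarrow
Z(y)$. The structures $\mathbf{C}_{r}$ satisfy the new formulas. These formulas
and (iii) imply $(\ast )$ without any use of $\mathbf{I}_{w}$, and the rest of
the argument is unchanged.
\end{proof}

\section{A Ramsey base with a hidden predicate}

In the structure we are about to build, each element sees its own
$\mathcal{L}_{1}$-structure on some of the other elements. What it sees inside
a set $F$ is coherent. The reduct will forget $F$, and will keep only an
$m$-ary relation $H$ recording small sets on which coherence is guaranteed.

Let $\mathcal{L}_{2}$ consist of a unary symbol $F$, binary symbols $N$ and
$W^{\ast }$, an $m$-ary symbol $H^{\ast }$, and an $(r+1)$-ary symbol
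$R^{\ast }$ for each $r$-ary $R\in \mathcal{L}_{1}$. Given an
$\mathcal{L}_{2}$-structure $\mathbf{A}$, define
\begin{equation*}
H^{\mathbf{A}}=(H^{\ast })^{\mathbf{A}}\cup (F^{\mathbf{A}})^{m}\cup
\{(z,\ldots ,z):z\in A\}.
\end{equation*}
For $y\in A$, the \emph{view} of $y$ is the $\mathcal{L}_{1}$-structure
$\mathbf{A}[y]$ with universe $A[y]=\{z:N(y,z)\}$ and the following relations:

\begin{itemize}
\item for $R\in \mathcal{L}_{0}$, $R(\vec{z})$ holds iff $R^{\ast }(y,\vec{z})$;

\item if all entries of $(\vec{u},z)$ lie in $F$, then $D(\vec{u},z)$ holds iff
$\vec{u}$ is a defect of $\mathbf{A}[y]$ and $W^{\ast }(y,z)$;

\item if some entry of $(\vec{u},z)$ lies outside $F$, then $D(\vec{u},z)$
holds iff $D^{\ast }(y,\vec{u},z)$.
\end{itemize}

All of these definitions are given by open formulas, so they commute with
passing to substructures. We write $\mathbf{A}[y]|F$ for the restriction of the
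view to $A[y]\cap F^{\mathbf{A}}$. Let $\mathcal{K}_{\psi }$ be the class of
finite $\mathcal{L}_{2}$-structures $\mathbf{A}$ such that for every $y\in A$:

\begin{enumerate}
\item[(K1)] $y\notin A[y]$;

\item[(K2)] $\{z\in A[y]\cap F^{\mathbf{A}}:W^{\ast }(y,z)\}$ is a cut of
$\mathbf{A}[y]|F$;

\item[(K3)] if $\vec{v}\in H^{\mathbf{A}}\cap A[y]^{m}$, then
$\mathbf{A}[y]|\{v_{1},\ldots ,v_{m}\}$ is coherent.
\end{enumerate}

\noindent By the definition of $D$, the cut in (K2) explains $\mathbf{A}[y]|F$.

\begin{lemma}
\label{base}There is a Ramsey base $\mathbf{M}_{\psi }$, computable from
$\psi$, whose age consists of the linearly ordered members of
$\mathcal{K}_{\psi }$.
\end{lemma}

\begin{proof}
The class $\mathcal{K}_{\psi }$ is closed under substructures and has nonempty
members. We show that every finite $\mathbf{A}\notin \mathcal{K}_{\psi }$ has
an irreducible substructure outside $\mathcal{K}_{\psi }$ with at most $m+1$
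elements.

A failure of (K1) involves one element. A failure of (K2) involves either
$y,z$ with $N(y,z)$, or $y,z,z^{\prime }$ with $E^{\ast }(y,z,z^{\prime })$.
These substructures are irreducible. Suppose that (K2) holds and that (K3)
fails for $y$ and $\vec{v}$. Since $\mathbf{A}[y]|F$ is coherent, some entry of
$\vec{v}$ lies outside $F$. Hence $\vec{v}$ is constant or $H^{\ast }(\vec{v})$
holds. As $N(y,v_{i})$ holds for all $i$, the substructure on $\{y,v_{1},\ldots
,v_{m}\}$ is irreducible.

The forbidden structures can be listed effectively, and Theorem \ref{nr}
applies.
\end{proof}

\medskip

For the rest of the construction fix a test $(\psi ,\mathbf{I})$ with
$I=\{1,\ldots ,n\}$, and write $\mathbf{M}=\mathbf{M}_{\psi }$ and
$F=F^{\mathbf{M}}$. The structure $\mathbf{M}$ satisfies (K1)--(K3), and both
$F$ and $M-F$ are infinite. We ignore the order when using the extension
property, since a new element can always be placed on top.

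Choose $c_{1}<\ldots <c_{n}$ in $F$ such that no other relation of
$\mathcal{L}_{2}$ holds among them. Let $Y$ be the set of all $y\in M$ such
that $i\mapsto c_{i}$ is an $\mathcal{L}_{0}$-embedding of $\mathbf{I}$ into
$\mathbf{M}[y]$. Thus $Y=M$ when $n=0$. Put
\begin{align*}
\widehat{N}& =\{(y,z):y\in Y,\ z\in M[y]\}, \\
\widehat{R}& =\{(y,\vec{z}):y\in Y,\ \vec{z}\in R^{\mathbf{M}[y]}\}\qquad
(R\in \mathcal{L}_{1}),
\end{align*}
and define
\begin{align*}
\mathbf{G}& =(M,H^{\mathbf{M}},\widehat{N},(\widehat{R})_{R\in \mathcal{L}
_{1}},c_{1},\ldots ,c_{n}), \\
\mathbf{G}^{-}& =\mathbf{G}|((M-F)\cup \{c_{1},\ldots ,c_{n}\}).
\end{align*}
Let $\mathcal{L}$ be the language of $\mathbf{G}$. The relations of
$\mathbf{G}$ are defined in $(\mathbf{M},\vec{c})$ by open formulas computable
from the test. Substructures of $\mathbf{G}$ contain the constants.
Isomorphisms between them preserve $Y$ and its complement, because for $n\geq
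1$ we have $y\in Y$ iff $\widehat{N}(y,c_{1})$.

\section{Extending isomorphisms}

The next lemma is the main step. The isomorphism in its statement is not
assumed to preserve $F$.

\begin{lemma}
\label{extension}Let $\sigma :\mathbf{G}|X\rightarrow \mathbf{G}|X^{\prime }$
be an isomorphism between finite substructures of $\mathbf{G}$, and let $a\in
M-X$. Assume one of the following:

\begin{enumerate}
\item[(a)] $X^{\prime }\cap F=\{c_{1},\ldots ,c_{n}\}$;

\item[(b)] the test $(\psi ,\mathbf{I})$ is negative.
\end{enumerate}

\noindent Then there is $b\in M-F$ such that $\sigma \cup \{(a,b)\}$ is an
isomorphism between substructures of $\mathbf{G}$.
\end{lemma}

\begin{proof}
Let $b$ be a new point and $B=X^{\prime }\cup \{b\}$. Let $\tau :B\rightarrow
X\cup \{a\}$ be the bijection which extends $\sigma ^{-1}$ and sends $b$ to
$a$. For $y\in B$ with $\tau (y)\in Y$, let $\mathbf{V}_{y}$ be the
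$\mathcal{L}_{1}$-structure on a subset of $B$ obtained by pulling back the
view $\mathbf{M}[\tau (y)]$ along $\tau$. This is the view we want $y$ to have.
By (K3) in $\mathbf{M}$ we have:

\begin{enumerate}
\item[(i)] If $\vec{v}\in V_{y}^{m}$ and $\tau (\vec{v})\in H^{\mathbf{M}}$,
then $\mathbf{V}_{y}|\{v_{1},\ldots ,v_{m}\}$ is coherent.
\end{enumerate}

\noindent Suppose for the moment that $a\in Y$. Then $V_{b}\subseteq
X^{\prime }$ by (K1). Put $U=V_{b}\cap F$, and note that $c_{1},\ldots
,c_{n}\in U$. We claim that:

\begin{enumerate}
\item[(ii)] $\mathbf{V}_{b}|U$ is coherent.
\end{enumerate}

\noindent In case (a) this structure is $\mathbf{M}[a]|\{c_{1},\ldots
,c_{n}\}$, which is coherent by (K2). In case (b), take a nonempty subset of
$U$ with at most $m$ elements and list it, with repetitions if necessary, as an
$m$-tuple $\vec{v}$. Then $\vec{v}\in F^{m}\subseteq H^{\mathbf{M}}$. Since
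$\sigma$ is an isomorphism, $\tau (\vec{v})\in H^{\mathbf{M}}$. So by (i),
Lemma \ref{local} applies to $\mathbf{V}_{b}|U$. Its second alternative is
impossible, because $\mathbf{V}_{b}|U$ contains a copy of $\mathbf{I}$ and the
test is negative. This proves (ii). Let $W$ explain $\mathbf{V}_{b}|U$. If
$a\notin Y$, let $W=\emptyset$.

Define an $\mathcal{L}_{2}$-structure $\mathbf{B}$ on $B$ as follows. On
$X^{\prime }$ it agrees with $\mathbf{M}$. We declare $b\notin F^{\mathbf{B}}$,
and for tuples in which $b$ occurs we put
\begin{equation*}
\begin{array}{lcl}
H^{\ast }(\vec{v}) & \text{iff} & \tau (\vec{v})\in H^{\mathbf{M}}, \\
N(y,z) & \text{iff} & (\tau (y),\tau (z))\in \widehat{N}, \\
R^{\ast }(y,\vec{z}) & \text{iff} & (\tau (y),\tau (\vec{z}))\in \widehat{R}
\qquad (R\in \mathcal{L}_{1}), \\
W^{\ast }(y,z) & \text{iff} & y=b\text{ and }z\in W.
\end{array}
\end{equation*}
This structure has the following properties:

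\begin{enumerate}
\item[(iii)] For $\vec{v}\in B^{m}$ we have $\vec{v}\in H^{\mathbf{B}}$ iff
$\tau (\vec{v})\in H^{\mathbf{M}}$.

\item[(iv)] If $\tau (y)\in Y$, then $\mathbf{B}[y]=\mathbf{V}_{y}$.

\item[(v)] If $\tau (y)\notin Y$, then $\mathbf{B}[y]$ is empty when $y=b$, and
equals $(\mathbf{M}|X^{\prime })[y]$ when $y\neq b$.
\end{enumerate}

\noindent For tuples from $X^{\prime }$, (iii) holds because $\sigma$ is an
isomorphism. For tuples containing $b$ it holds by definition, as $b\notin
F^{\mathbf{B}}$ and all constant tuples lie in $H^{\mathbf{M}}$. Item (v)
follows from the definition of $N$.

To check (iv), suppose first that $y\neq b$. The two structures agree within
$X^{\prime }$ because $\sigma$ is an isomorphism. They agree on tuples
containing $b$ by definition; here $D$ is read from $D^{\ast }$, since $b\notin
F^{\mathbf{B}}$. Now suppose that $y=b$. By definition the two structures have
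the same universe, the same $\mathcal{L}_{0}$-relations, and the same
$D$-tuples outside $U^{k+1}$. They have the same $D$-tuples in $U^{k+1}$
because $W$ explains $\mathbf{V}_{b}|U$.

Next we verify that $\mathbf{B}\in \mathcal{K}_{\psi }$. Condition (K1) is
inherited from $\mathbf{M}$. For $y\neq b$ so is (K2), since
$F^{\mathbf{B}}\subseteq X^{\prime }$, and for $y=b$ it holds by the choice of
$W$. If $\tau (y)\in Y$, then (K3) follows from (i), (iii) and (iv). If $\tau
(y)\notin Y$, it follows from (v).

By the extension property we may now identify $b$ with an element of $M$, in
such a way that $\mathbf{M}$ induces $\mathbf{B}$ on $B$. Then $b\notin F$.
Moreover $b\in Y$ iff $a\in Y$. Indeed, if $a\in Y$ this follows from (iv),
while if $a\notin Y$, then $n\geq 1$ and $c_{1}\notin M[b]$ by (v). So $\tau$
preserves $Y$ and its complement. By (iii) and (iv) it is an isomorphism
between substructures of $\mathbf{G}$.
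\end{proof}

\begin{proposition}
\label{notexistential}No formula in $[\exists \mathrm{Op}(\mathcal{L})]$
defines $F$ in $\mathbf{G}$.
\end{proposition}

\begin{proof}
Enumerate $M$. Starting from the identity on $\{c_{1},\ldots ,c_{n}\}$,
repeated use of case (a) of Lemma \ref{extension} gives an embedding of
$\mathbf{G}$ into $\mathbf{G}^{-}$. Regarded as a self-embedding of
$\mathbf{G}$, it preserves all existential formulas. It does not preserve $F$,
since $F$ is infinite.
\end{proof}

\begin{proposition}
\label{negative}Suppose the test is negative. Then $\mathbf{G}$ is
homogeneous, $\mathbf{G}\cong \mathbf{G}^{-}$, and no first order formula
defines $F$ in $\mathbf{G}$.
\end{proposition}

\begin{proof}
Case (b) of Lemma \ref{extension} applies to every isomorphism between finite
substructures and to its inverse. So a back and forth construction shows that
$\mathbf{G}$ is homogeneous. The new images provided by the lemma lie in
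$G^{-}$, hence the same construction can be carried out between $\mathbf{G}$
and $\mathbf{G}^{-}$, starting from the identity on $\{c_{1},\ldots ,c_{n}\}$.
Finally, apply the lemma to this identity map and to some $a\in F-\{c_{1},
\ldots ,c_{n}\}$. By homogeneity we obtain an automorphism of $\mathbf{G}$
which sends $a$ out of $F$.
\end{proof}

\section{Definability by first order formulas}

When the test is positive, $F$ can be recognized by what cannot be seen on it.

\begin{proposition}
\label{positive}Suppose the test is positive. Then a formula in $[\exists
\forall \mathrm{Op}(\mathcal{L})]$ defines $F$ in $\mathbf{G}$, and
$\mathbf{G}\not\cong \mathbf{G}^{-}$.
\end{proposition}

\begin{proof}
Let $\mathbf{C}\geq \mathbf{I}$ be critical and without defects, with universe
$\{1,\ldots ,r\}$, where $r>\max (m,n)$. For $i\leq n$ let $x_{i}$ stand for
the constant $c_{i}$. Let $\chi (y,x_{n+1},\ldots ,x_{r})$ be the conjunction
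of the formulas $\widehat{N}(y,x_{i})$ for $i\leq r$ and, for all $R\in
\mathcal{L}_{0}$ and all tuples $(i_{1},\ldots ,i_{q})$ of the arity of $R$, of
\begin{equation*}
\widehat{R}(y,x_{i_{1}},\ldots ,x_{i_{q}})\qquad \text{or}\qquad \lnot
\widehat{R}(y,x_{i_{1}},\ldots ,x_{i_{q}}),
\end{equation*}
according to whether or not $(i_{1},\ldots ,i_{q})\in R^{\mathbf{C}}$. Let
$a_{1},\ldots ,a_{r}$ be distinct elements of $M$ with $a_{i}=c_{i}$ for $i\leq
n$. We claim that:

\begin{enumerate}
\item[(i)] If all $a_{i}$ lie in $F$, then no $b\in M$ satisfies $\chi
(b,a_{n+1},\ldots ,a_{r})$.

\item[(ii)] If some $a_{i}$ lies outside $F$, then some $b\in M-F$ satisfies
$\chi (b,a_{n+1},\ldots ,a_{r})$.
\end{enumerate}

\noindent In (i), such a $b$ would give an embedding of $\mathbf{C}$ into
$\mathbf{M}[b]|F$. By (K2), $\mathbf{C}$ would then have a cut.

For (ii), the set $J=\{i:a_{i}\in F\}$ is a proper subset of $C$, so
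$\mathbf{C}|J$ has a cut $W$. Add a new point $b$ to the
$\mathcal{L}_{2}$-structure induced on $\{a_{1},\ldots ,a_{r}\}$, with only the
following new facts:
\begin{equation*}
\begin{array}{ll}
N(b,a_{i}) & \text{for }i\leq r, \\
W^{\ast }(b,a_{i}) & \text{for }i\in W, \\
R^{\ast }(b,a_{i_{1}},\ldots ,a_{i_{q}}) & \text{for }R\in \mathcal{L}_{0}
\text{ and }(i_{1},\ldots ,i_{q})\in R^{\mathbf{C}}.
\end{array}
\end{equation*}
The views of the old points are unchanged. The view of $b$ is a copy of
$\mathbf{C}$ in which $D$ is empty, as $\mathbf{C}$ has no defects. Clearly $b$
satisfies (K1) and (K2). Each substructure of its view with at most $m$
elements is proper, hence has a cut, and this cut explains it. So (K3) holds as
well, and the extension property gives (ii).

Let $\delta (x_{n+1},\ldots ,x_{r})$ be the formula
\begin{equation*}
\bigwedge_{1\leq i<j\leq r}x_{i}\neq x_{j}\ \wedge \ \forall y\,\lnot \chi
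(y,x_{n+1},\ldots ,x_{r}).
\end{equation*}
By (i) and (ii), it holds in $\mathbf{G}$ exactly for the tuples of distinct
elements of $F-\{c_{1},\ldots ,c_{n}\}$. Since $F$ is infinite, $F$ is defined
by
\begin{equation*}
\bigvee_{i\leq n}x=c_{i}\ \vee \ \exists x_{n+2}\ldots \exists x_{r}\,\delta
(x,x_{n+2},\ldots ,x_{r}),
\end{equation*}
whose prenex form is in $[\exists \forall \mathrm{Op}(\mathcal{L})]$. The
sentence $\exists \vec{x}\,\delta$ is true in $\mathbf{G}$. It is false in
$\mathbf{G}^{-}$, because the element $b$ in (ii) belongs to $G^{-}$.
\end{proof}

\begin{theorem}
\label{equivalences}Let $(\psi ,\mathbf{I})$ be a test which is either
positive or negative. The following are equivalent:

\begin{enumerate}
\item[(1)] The test is positive.

\item[(2)] Some formula in $[\exists \forall \mathrm{Op}(\mathcal{L})]$ defines
$F$ in $\mathbf{G}$.

\item[(3)] Some first order formula defines $F$ in $\mathbf{G}$.

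\item[(4)] The theory of $\mathbf{G}$ is not model complete.

\item[(5)] $\mathbf{G}$ does not have quantifier elimination.

\item[(6)] $\mathbf{G}\not\cong \mathbf{G}^{-}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow $(2) and (1)$\Rightarrow $(6) are Proposition \ref{positive}.
The implications (2)$\Rightarrow $(3) and (4)$\Rightarrow $(5) are clear.

(3)$\Rightarrow $(4). In a model complete theory every formula is equivalent to
an existential one. Now use Proposition \ref{notexistential}.

(5)$\Rightarrow $(1) and (6)$\Rightarrow $(1). If (1) fails, then the test is
negative, and by Proposition \ref{negative} both (5) and (6) fail.
\end{proof}

\medskip

We can now prove our main result. In its statement, $R_{0},\ldots ,R_{s}$ are
the relations defined in $\mathbf{M}$ by the formulas $\varphi _{0},\ldots
,\varphi _{s}$.

\begin{theorem}
\label{main}\mbox{}

\begin{enumerate}
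\item[(1)] No algorithm decides, given a Ramsey base $\mathbf{M}$ and open
formulas $\varphi _{0},\ldots ,\varphi _{s}$ without constants, whether $R_{0}$
is first order definable in $(M,R_{1},\ldots ,R_{s})$.

\item[(2)] There is a Ramsey base $\mathbf{M}$ for which no algorithm decides,
given open formulas $\varphi _{0},\ldots ,\varphi _{s}$ with constants, whether
$R_{0}$ is first order definable in $(M,R_{1},\ldots ,R_{s})$.
\end{enumerate}

\noindent Moreover, both statements remain true if $R_{0}$ is required to be
unary, and if first order definability is replaced by $\exists \forall
$-definability or by $\forall \exists $-definability.
\end{theorem}

\begin{proof}
(1). Given a machine $\mathcal{T}$, compute the test $(\psi ^{\prime
},\emptyset )$ of Lemma \ref{machines}(2), the Ramsey base
$\mathbf{M}_{\psi ^{\prime }}$, and open formulas for the relations
$R_{1},\ldots ,R_{s}$ of $\mathbf{G}$. No constants occur, since $n=0$. Let
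$R_{0}=F$. By Theorem \ref{equivalences}, $R_{0}$ is first order definable iff
it is $\exists \forall $-definable, and this happens iff $\mathcal{T}$ halts on
the empty input.

(2). Fix a machine $\mathcal{T}$ whose halting problem is undecidable. Take
$\psi$ from Lemma \ref{machines}(1) and let $\mathbf{M}=\mathbf{M}_{\psi }$.
Given an input $w$, form the structure $\mathbf{G}$ of the test $(\psi
,\mathbf{I}_{w})$. Let $R_{1},\ldots ,R_{s}$ be its relations together with the
singletons $\{c_{i}\}$, and let $R_{0}=F$. Replacing constants by singletons
costs only some initial existential quantifiers. So by Theorem
\ref{equivalences}, $R_{0}$ is definable in either sense iff $\mathcal{T}$
halts on $w$.

For $\forall \exists $-definability take $R_{0}=M-F$ in both arguments.
\end{proof}

\begin{remark}
\label{sharp}\emph{The theorem is sharp in two respects. First, the positive
instances can be recognized by an algorithm, since effective quantifier
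elimination allows us to check candidate definitions one at a time. Second,
definability by Boolean combinations of existential formulas is decidable.
Indeed, only finitely many relations of the arity of $R_{0}$ are definable in
$\mathbf{M}$ from the given constants. We test each of them for existential
definability by \cite{bo-pi-ts}, and form the Boolean algebra generated by
those that pass.}
\end{remark}

The version for functions follows at once.

\begin{corollary}
Statements (1) and (2) of Theorem \ref{main} remain true if $R_{0}$ is required
to be the graph of a ternary function.
\end{corollary}

\begin{proof}
Let $g(x,u,v)=u$ if $x\in F$, and $g(x,u,v)=v$ otherwise. The graph of $g$ has
an open definition from $F$, and $F$ is defined by $\exists u\exists v\,(u\neq
v\wedge g(x,u,v)=u)$.
\end{proof}

\subsection*{Applications to reducts}

For any one relation we can decide whether it has an open definition, or an
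existential one, in a given reduct of a Ramsey base. We cannot decide whether
all definable relations do.

\begin{corollary}
\label{qe}For each of the following properties, no algorithm decides whether a
given reduct $\mathbf{G}$ of a given Ramsey base has it:

\begin{enumerate}
\item[(1)] $\mathbf{G}$ has quantifier elimination.

\item[(2)] The theory of $\mathbf{G}$ is model complete.

\item[(3)] $\mathrm{Aut}(\mathbf{G})$ is transitive.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the tests $(\psi ^{\prime },\emptyset )$. For (1) and (2) apply Theorem
\ref{equivalences}. For (3), note that all one-element substructures of
$\mathbf{G}$ are isomorphic: $H$ holds, and by (K1) all other relations fail.
So if the test is negative, homogeneity gives transitivity. If it is positive,
then $F$ is a definable nonempty proper subset of $G$.
\end{proof}

\medskip

Thomas \cite{th} conjectured that a countable homogeneous structure in a finite
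relational language has only finitely many reducts up to first order
interdefinability. Whatever the truth of the conjecture, its effective form
fails.

\begin{corollary}
\label{thomas}No algorithm produces, for every given Ramsey base, a finite list
containing exactly one reduct from each class of first order interdefinable
reducts.
\end{corollary}

\begin{proof}
Suppose we had such a list. By Remark \ref{sharp}, a search through all
candidate definitions finds the member interdefinable with $(M,R_{1},\ldots
,R_{s})$ and the member interdefinable with $(M,R_{0},\ldots ,R_{s})$. The two
coincide iff $R_{0}$ is definable from $R_{1},\ldots ,R_{s}$. This contradicts
Theorem \ref{main}(1).
\end{proof}

\section{Isomorphism and interpretability}

A relational structure is \emph{definable over} $\mathbf{M}$ if its universe is
a subset of some power $M^{d}$, and its universe and relations are given by
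open formulas without constants. Klin, Lasota, Ochremiak and Toru\'{n}czyk
\cite{klot} studied homomorphism problems for such structures, with a pure set
in the role of $\mathbf{M}$, and left the isomorphism problem open. The
existence of a \emph{definable} isomorphism is decidable under suitable
assumptions on $\mathbf{M}$ \cite{kklot}. For reducts of Ramsey bases, Feller
and Pinsker \cite{fe-pi} decide primitive positive bi-interpretability under
additional hypotheses. The next theorem does not address the pure set, but it
rules out a decision procedure for isomorphism over Ramsey bases in general.

\begin{theorem}
\label{iso}There is a Ramsey base $\mathbf{M}$ with the following properties.

\begin{enumerate}
\item[(1)] It is undecidable, given a structure $(\mathbf{P},R_{0})$ definable
over $\mathbf{M}$, whether $R_{0}$ is first order definable in $\mathbf{P}$.

\item[(2)] Let $\approx$ be any relation between structures such that
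\begin{equation*}
\mathbf{P}\cong \mathbf{Q}\ \Longrightarrow \ \mathbf{P}\approx \mathbf{Q}\
\Longrightarrow \ \mathrm{Aut}(\mathbf{P})\cong \mathrm{Aut}(\mathbf{Q})\text{
as abstract groups.}
\end{equation*}
Then $\approx$ is undecidable on the structures definable over $\mathbf{M}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\mathcal{T}$, $\psi$ and $\mathbf{M}$ as in the proof of Theorem
\ref{main}(2), and let $\mathbf{G}$ be the structure of the test $(\psi
,\mathbf{I}_{w})$. Let $O$ be the set of tuples with the same open type as
$\vec{c}$. For $\vec{d}\in O$ define $\mathbf{G}(\vec{d})$ and
$\mathbf{G}^{-}(\vec{d})$ using $\vec{d}$ in place of $\vec{c}$, with the
constants replaced by unary relations. By the homogeneity of $\mathbf{M}$ these
are copies of $\mathbf{G}$ and $\mathbf{G}^{-}$, under an isomorphism
respecting $F$.

Let $J=O\times M$. The structure $\mathbf{P}$ has universe $J\times M$ and an
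equivalence relation whose blocks are the sets $\{j\}\times M$. The block with
index $(\vec{d},e)$ carries the relations of $\mathbf{G}(\vec{d})$, and no
relation holds across blocks. Let $\mathbf{Q}\leq \mathbf{P}$ be obtained by
shrinking each block with $e\notin F$ to $\mathbf{G}^{-}(\vec{d})$. Both
structures are definable over $\mathbf{M}$, by formulas computable from $w$.

(1). Let $R_{0}=J\times F$. If $\mathcal{T}$ halts on $w$, we define $R_{0}$ by
relativizing the definition of $F$ to the block of the free variable. If not,
an automorphism of one block which does not preserve $F$ extends to
$\mathbf{P}$ by the identity, so $R_{0}$ is not definable.

(2). If $\mathcal{T}$ does not halt on $w$, then $\mathbf{G}\cong
\mathbf{G}^{-}$ and hence $\mathbf{P}\cong \mathbf{Q}$. Suppose it halts. Then
$\mathbf{Q}$ has infinitely many blocks of each of two isomorphism types, so
$\mathrm{Aut}(\mathbf{Q})$ is the direct product of two nontrivial groups. It
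remains to show that $\mathrm{Aut}(\mathbf{P})$ is not.

The group $\Gamma =\mathrm{Aut}(\mathbf{G})$ has trivial center. To see this,
let $\gamma \in \Gamma$ with $\gamma (a)\neq a$. Then $\gamma (a)\notin
\{a,c_{1},\ldots ,c_{n}\}$, so some automorphism of $\mathbf{M}$ fixes
$a,c_{1},\ldots ,c_{n}$ and moves $\gamma (a)$. It belongs to $\Gamma$ and does
not commute with $\gamma$.

Now $\mathrm{Aut}(\mathbf{P})\cong \Gamma ^{J}\rtimes \mathrm{Sym}(J)$. Suppose
this group is the internal direct product of $\Lambda _{1}$ and $\Lambda _{2}$.
Their images in $\mathrm{Sym}(J)$ are commuting normal subgroups, and we may
assume that the image of $\Lambda _{1}$ is nontrivial. Since $J$ is infinite,
that image contains all $3$-cycles. Hence the image of $\Lambda _{2}$ is
trivial, that is, $\Lambda _{2}\subseteq \Gamma ^{J}$.

Given $j\in J$ and $\gamma \in \Gamma$, let $\gamma _{j}\in \Gamma ^{J}$ have
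coordinate $\gamma$ at $j$ and the identity elsewhere. Choose $\lambda \in
\Lambda _{1}$ moving the block $j$. The commutator $\gamma _{j}\lambda \gamma
_{j}^{-1}\lambda ^{-1}$ lies in $\Lambda _{1}\cap \Gamma ^{J}$ and has
coordinate $\gamma$ at $j$. It commutes with every element of $\Lambda _{2}$.
As $j$ and $\gamma$ were arbitrary, all coordinates of the elements of
$\Lambda _{2}$ are central in $\Gamma$. So $\Lambda _{2}$ is trivial.
\end{proof}

\medskip

Part (2) covers isomorphism of structures and isomorphism of their automorphism
groups, whether as permutation groups, topological groups or abstract groups.
It also covers first order and primitive positive bi-interpretability, since
bi-interpretable structures have isomorphic automorphism groups \cite{ah-zi}.

We end with the case that remains open. Let $\mathbf{M}$ be a fixed Ramsey
base. Is first order definability decidable for relations on $M$ given without
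constants? The answer is yes if only finitely many monoids occur as the monoid
of self-embeddings of a reduct of $\mathbf{M}$. Indeed, two reducts have the
same self-embeddings iff the basic relations of each, and their complements,
are existentially definable in the other. This is decidable by
\cite{bo-pi-ts}, and a finite table then tells which of the monoids have the
same invertible elements. By Theorem \ref{main}(1), however, even if every
Ramsey base has an algorithm of its own, there is no effective way to find it
from the base.

\end{document}
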